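\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\BQ{\mathbb Q}
\def\BZ{\mathbb Z}
\def\Kb{\overline K}
\def\Ab{\overline A}
\def\calO{\mathcal O}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\pt{\partial}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Red}{Red}

\begin{document}
\title{Reducibility in the Weyl algebra is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Mathematics Subject Classification:}
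Primary 68Q17, 16S32. Secondary 16S36, 17B35, 39A13, 68W30.\\
{\em Key words and phrases:} Weyl algebra, quantum plane, enveloping algebra,
$G$-algebra, factorization of operators, NP-completeness, Wronskian, Newton polygon.}

\begin{abstract}
We determine the complexity of factoring linear operators with polynomial
coefficients. Deciding whether an element of the first Weyl algebra over $\BQ$
is reducible is NP-complete, so its elements can be factored in polynomial time
if and only if $\mathrm P=\mathrm{NP}$. The same holds for the higher Weyl
algebras, for the shift algebra, for the quantum plane and the $q$-Weyl algebra
away from roots of unity, and for the enveloping algebra of every non-abelian
finite-dimensional Lie algebra over a large enough number field. For the lower
bound we encode an exact cover problem in a Wronskian, and use a Newton polygon
and a study of singular points to rule out all unwanted factors. For the upper
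bound we estimate the height of a factor in an arbitrary $G$-algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}

We fix a number field $K$ with algebraic closure $\Kb$; the case $K=\BQ$ already
shows all the difficulties. A {\em $G$-algebra} is a $K$-algebra $A$ with
generators $x_1,\dots,x_n$ and relations
\begin{equation}\label{eq.G}
x_jx_i=c_{ij}x_ix_j+d_{ij},\qquad i<j,\quad c_{ij}\in K^\times,
\end{equation}
subject to two conditions. First, the {\em standard monomials}
$x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ form a basis. Second, the
generators carry positive integer degrees for which $d_{ij}$ is a combination of
standard monomials of smaller degree than $x_ix_j$. The usual definition by
monomial orders is equivalent \cite{BGL}. The degree is additive on products, so
$A$ is a domain with group of units $K^\times$.

A nonzero $P\in A$ is {\em reducible} if $P=QR$ with $Q,R\in A\setminus K$. We
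denote by $\Red(A)$ the problem of deciding whether a given $P$ is reducible.
The algebra is fixed, and the input is {\em dense}: it lists, in binary, the
coefficients of all standard monomials of degree at most $\deg P$. We put
$\Ab=A\otimes_K\Kb$.

\subsection{Factorization of operators and its cost}

Commutative polynomials over $K$ in a fixed number of variables can be factored
in polynomial time \cite{LLL,Kal,Len}. Over finite fields, and with
randomization, this extends to skew polynomials in one variable \cite{Gie98} and
to the free algebra \cite{AJ}. It is natural to ask whether it extends to the
{\em first Weyl algebra}
\[
K\la x,\pt\ra/(\pt x-x\pt-1)
\]
and to the other $G$-algebras of differential, difference and $q$-difference
operators.

Bell, Heinle and Levandovskyy proved that an element of a $G$-algebra has
finitely many factorizations up to scalars \cite{BHL}. Algorithms that find them
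were given by Giesbrecht, Heinle and Levandovskyy for Weyl and shift algebras
\cite{GHL}, and by Heinle and Levandovskyy in general \cite{HL16}. For
homogeneous operators the problem reduces to commutative factorization
\cite{HL13,GHL}. For other operators these algorithms solve nonlinear systems by
Gr\"obner bases, and they come with no polynomial bound. Burger and Heinle
proposed a key exchange over multivariate Ore polynomial rings and conjectured
that factoring in such rings cannot be done in polynomial time \cite{BH}. We
know of no earlier hardness result for any $G$-algebra with dense input, nor of
a proof that $\Red(A)$ is in NP.

Factoring operators with {\em rational function} coefficients, as in
\cite{Gri,BP,vH}, is a different problem, because Gauss's lemma fails. The
operators that we construct are always reducible once denominators are allowed.

\subsection{The complexity of reducibility}

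Consider the algebras with two generators $x,y$ and one of the relations
\begin{itemize}
\item[(I)] $yx=xy+h(x)$, where $0\ne h\in K[x]$;
\item[(II)] $yx=qxy$ (the {\em quantum plane});
\item[(III)] $yx=qxy+1$ (the {\em $q$-Weyl algebra}).
\end{itemize}
In (II) and (III), $q\in K^\times$ is not a root of unity. Type (I) contains the
Weyl algebra ($h=1$) and, up to isomorphism, the shift algebra ($h=x$). By
\cite[Lem.~2.2]{BLO}, every Ore extension $K[x][y;\sigma,\delta]$ with $\sigma$
an automorphism is isomorphic to an algebra on this list, except for $K[x,y]$
and the analogues of (II) and (III) at roots of unity $q\neq1$.

\begin{theorem}\label{thm.main}
Let $A$ be of type {\rm(I)}, {\rm(II)} or {\rm(III)}.
\begin{itemize}
\item[(a)] $\Red(A)$ is NP-complete.
\item[(b)] It is NP-hard to decide whether an element of $A$ is reducible in $\Ab$.
\item[(c)] A factorization of a nonconstant element of $A$ into irreducible
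elements can be computed in polynomial time if and only if $\mathrm P=\mathrm{NP}$.
\end{itemize}
\end{theorem}

All reductions are deterministic and many-one. The argument has four steps.
\begin{enumerate}
\item Attach an operator $P$ to an instance of the exact cover problem, so that
every cover gives a right factor of order one (Section~\ref{sec.construct}).
For the Weyl algebra,
\[
P=\pt^d\,w\,\pt^{d+1}+x^e\,w\,G,
\]
where $w$ is a polynomial and $G$ is a Wronskian operator.
\item Show by a Newton polygon that in every factorization $P=QR$, one of $Q$
and $R$ has a full set of polynomial solutions (Section~\ref{sec.newton}).
\item Show that this factor is $R$, that it has order one, and that its solution
encodes a cover (Sections~\ref{sec.local} and~\ref{sec.right}).
\item Bound the height of a factor in any $G$-algebra (Section~\ref{sec.height}).
\end{enumerate}

\begin{corollary}\label{cor.more}
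The three statements of Theorem~\ref{thm.main} also hold for:
\begin{itemize}
\item[(a)] the tensor product of an algebra of type {\rm(I)--(III)} with any
$G$-algebra, and in particular the $n$-th Weyl and shift algebras for every $n\geq1$;
\item[(b)] every quantum affine space $x_jx_i=c_{ij}x_ix_j$ in which some
$c_{ij}$ is not a root of unity;
\item[(c)] the enveloping algebra $U(\fg)$ of a non-abelian finite-dimensional
Lie algebra $\fg$ over $K$, if $\fg$ is nilpotent or some
$\operatorname{ad}\theta$, $\theta\in\fg$, has a nonzero eigenvalue in $K$.
\end{itemize}
\end{corollary}

The proof is in Section~\ref{sec.more}. Part (c) includes
$U(\mathfrak{sl}_n(\BQ))$ for $n\ge2$. By Engel's theorem, every non-abelian
$\fg$ satisfies its hypothesis after a finite extension of $K$.

Several of our tools are borrowed. The criterion of Section~\ref{sec.newton} is
a skew form of that of Dumas \cite{Dum}; for Newton polygons as irreducibility
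certificates of $q$-difference operators, with another valuation, see
\cite[Sec.~4.1]{GK}. Locating poles and first-order factors from the extreme
coefficients of a $q$-difference operator follows Abramov \cite{Abr} and Abramov,
Paule and Petkov\v{s}ek \cite{APP}. That a linear condition on a polynomial with
roots in a prescribed set can encode an NP-hard problem is familiar from
Reed--Solomon codes \cite{CM}.

\section{Three families of operator algebras}\label{sec.algebras}

We treat the three types together. In type (I) we put $q=1$ and translate $x$ so
that $h(1)\neq0$. In type (II) we replace the generator $y$ by $y-1$. These
substitutions and their inverses take polynomial time. Define operators on
$F=\Kb(x)$ by
\[
\sigma(f)(x)=f(qx),\qquad
\Delta=\begin{cases} d/dx & \text{if } q=1,\\ \sigma-1&\text{if } q\ne1.\end{cases}
\]
In all cases the relation now reads $yx=qxy+h$, and $y$ acts on $F$ as
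$\delta=\eta\Delta$, with $h$ and $\eta$ as in the following table. The table
also defines two elements $Z,E\in A$, the second of which depends on an
integer~$d$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & h & \eta & Z & E\\ \hline
\text{(I)} & h & h & y & (y-dh')\cdots(y-h')\,y\\
\text{(II)} & (q-1)x & 1 & y+1=\sigma & \prod_{j=0}^d(\sigma-q^j)\\
\text{(III)} & 1 & 1/((q-1)x) & (q-1)xy+1=\sigma & y^{d+1}
\end{array}
\]
In type (I) we have $E=h^{d+1}\Delta^{d+1}$, since
$(y-jh')h^j\Delta^j=h^{j+1}\Delta^{j+1}$. Thus in each type, $E$ is monic of
degree $d+1$ in $y$ and annihilates all polynomials of degree at most $d$. Every
element of $\Ab$ maps polynomials to polynomials.

The algebra $\Ab$ lies in the Ore ring $B=F[y]=F[\Delta]$, in which
\[
yg=\sigma(g)y+\delta(g),\qquad \Delta g=\sigma(g)\Delta+\Delta(g)\qquad(g\in F).
\]
We write $Xg$ for a product in $B$ and $X(g)$ for the action of $X$ on $g$. The
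{\em order} $\ord X$ is the degree in $y$, and $\lc X\in F$ is the coefficient
of the highest power of $y$, written on the left. The ring $B$ has left and
right division with remainder \cite{Ore}, and
\begin{equation}\label{eq.lc}
\lc(XY)=\lc(X)\,\sigma^{\ord X}(\lc Y).
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lem.ann}
Let $U\subset F$ be a $\Kb$-subspace with basis $f_1,\dots,f_k$. There is a monic
$X_U\in B$ of order $k$ with kernel $U$, and every operator that annihilates $U$
lies in $BX_U$. The Wronskian operator
\begin{equation}\label{eq.wr}
\det\begin{pmatrix}
f_1&\cdots&f_k&1\\
\delta(f_1)&\cdots&\delta(f_k)&y\\
\vdots&&\vdots&\vdots\\
\delta^k(f_1)&\cdots&\delta^k(f_k)&y^k
\end{pmatrix},
\end{equation}
expanded with the powers of $y$ on the right, lies in $F^\times X_U$.
\end{lemma}

\begin{proof}
The kernel of $y$ on $F$ is $\Kb$. We use induction on $k$, with $X_0=1$. Let
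$U'$ be spanned by $f_1,\dots,f_{k-1}$ and let $z=X_{U'}(f_k)\ne0$. Then
$yz^{-1}X_{U'}$ has kernel $U$, and we make it monic. An operator that
annihilates $U$ has the form $YX_{U'}$ with $Y(z)=0$. Then $Yz$ annihilates $1$,
so $Yz\in By$, as required. The operator \eqref{eq.wr} annihilates $U$. Its
coefficient of $y^k$ is nonzero, since otherwise a nonzero operator of order
less than $k$ would annihilate $U$.
\end{proof}

The {\em orbit} of $c\in\Kb$ is the set $q^{\BZ}c$, a single point if $q=1$. Let
$\calO_c$ be the ring of rational functions without poles on this orbit. It is
stable under $\sigma^{\pm1}$ and $\Delta$. If $\eta$ is a unit of $\calO_c$, then
$\Ab\subset\calO_c[y]=\calO_c[\Delta]$.

\section{Constructing an operator from a family of sets}\label{sec.construct}

An instance of {\em exact cover by $3$-sets} consists of distinct three-element
subsets $S_1,\dots,S_m$ of $\{1,\dots,d\}$. An {\em exact cover} is a set $I$ of
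indices such that the $S_i$ with $i\in I$ partition $\{1,\dots,d\}$. Deciding
whether one exists is NP-complete \cite[Problem SP2]{GJ}. We may assume that
$4\le d\le 3m$, and hence that $m\ge2$.

\subsection{The singular points}

Let $p_1,\dots,p_d$ be distinct primes larger than $d$. For each $v$ let $\nu_v$
be an extension to $\Kb$ of the $p_v$-adic valuation, with $\nu_v(p_v)=1$. We
choose the primes so that
\begin{equation}\label{eq.primes}
\begin{aligned}
&\nu_v(1-z)=0\ \text{ for every root $z$ of $h$} &&\text{if } q=1,\\
&\nu_v(q)=0 \ \text{ and }\ \nu_v(q^j-1)=0\ \text{ for } 1\le j\le d &&\text{if } q\ne1.
\end{aligned}
\end{equation}
The first condition excludes a fixed finite set of primes. For the second it is
enough to avoid a fixed finite set, together with the primes that divide the
numerators of the norms $N_{K/\BQ}(q^j-1)$. These are $O(d^2)$ in number, so
suitable primes are found in polynomial time.

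We now define $a_1,\dots,a_m,t\in K$. If $q=1$, put
\begin{equation}\label{eq.a1}
\frac1{1-a_i}=\sum_{v\in S_i}\frac1{p_v},\qquad t=\sum_{v=1}^d\frac1{p_v}.
\end{equation}
Then $\nu_v(1-a_i)>0$ exactly when $v\in S_i$. So the $a_i$ are distinct, and
none of them equals $1$ or a root of $h$.

If $q\ne1$, use the Chinese remainder theorem to find integers $\mu_v$ with
$\mu_v\equiv p_v\bmod p_v^2$ and $\mu_v\equiv1\bmod p_{v'}$ for $v'\ne v$. Put
\begin{equation}\label{eq.aq}
\tau_i=\prod_{v\in S_i}\mu_v,\qquad a_i=\frac{\tau_i-q}{\tau_i-1},\qquad
\tau=\prod_{v=1}^d\mu_v,\qquad t=\tau-1.
\end{equation}
We have $1-a_i=(q-1)/(\tau_i-1)$ and $(q-a_i)/(1-a_i)=\tau_i$. Therefore
\begin{equation}\label{eq.val}
\nu_v(\tau)=1,\qquad \nu_v(q-a_i)=1\ \text{ if } v\in S_i,\qquad
\nu_v(a_i)<0\ \text{ if } v\notin S_i.
\end{equation}
In particular $a_i\neq0$, and $\nu_v(a_i)=0$ exactly when $v\in S_i$. Each
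$\nu_v$ is constant on orbits.

In both cases we conclude that {\em the points $1,a_1,\dots,a_m$ lie in distinct
orbits, and $\eta$ has neither zeros nor poles on these orbits}.

\subsection{The operator}

Consider the space
\begin{equation}\label{eq.V}
V=\{f\in\Kb[x]\mid \deg f\le d,\ \ \Delta(f)(1)=t\,f(1)\}.
\end{equation}
For $q\ne1$ the linear condition says that $f(q)=\tau f(1)$. The space $V$ has
dimension $d$ and a basis in $K[x]$. Let $G\in A$ be the Wronskian operator
\eqref{eq.wr} of such a basis, and let
\[
w=\prod_{i=1}^m\prod_{j=1}^d(q^jx-a_i).
\]
Put $\kappa=\deg\lc(Z^d)-\deg\lc(G)$. Let $e\ge0$ be the least integer such that
\begin{equation}\label{eq.s}
e-\kappa\equiv1\bmod(d+1)\qquad\text{and}\qquad s:=\frac{e-\kappa}{d+1}>\deg h.
\end{equation}

\begin{definition}\label{def.P}
The operator of the instance $S_1,\dots,S_m$ is
\[
P=Z^d\,w\,E+x^e\,w\,G\in A.
\]
\end{definition}

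It has order $2d+1$ and annihilates $V$. Up to a nonzero constant,
\begin{equation}\label{eq.lcP}
\lc P=\sigma^d(w)\ \text{ in types (I), (II)},\qquad
\lc P=x^d\sigma^d(w)\ \text{ in type (III)}.
\end{equation}
The numbers $a_i$ and $t$ have polynomial size, and so does a basis of $V$ found
by Gaussian elimination. The coefficients of $G$ are determinants over $K[x]$ of
degree $O(d^2)$, so that $e=O(d^2)$. Hence $P$ can be computed in polynomial
time; see Lemma~\ref{lem.mult} for the cost of arithmetic in $A$.

\subsection{A cover gives a factor}

\begin{proposition}\label{prop.yes}
Let $I$ be an exact cover, $f=\prod_{i\in I}(x-a_i)$ and $R=fy-\delta(f)$. Then
$P\in AR$. In particular, $P$ is reducible in $A$.
\end{proposition}

\begin{proof}
If $q=1$, then $f'(1)/f(1)=\sum_{i\in I}1/(1-a_i)=t$. If $q\ne1$, then
$f(q)/f(1)=\prod_{i\in I}\tau_i=\tau$. Thus $f\in V$.

Let $X$ be $E$ or $G$. It suffices to show that $wX\in AR$. Since $X(f)=R(f)=0$,
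we have $X=\big(\sum_{j=0}^db_jy^j\big)R$ with $b_j\in K(x)$. The coefficient of
$y^{j+1}$ in this product is $b_j\sigma^j(f)$ plus a $K[x]$-linear combination
of $b_{j+1},\dots,b_d$. By descending induction,
$b_j\,\sigma^j(f)\cdots\sigma^d(f)$ is a polynomial. As
$\sigma(f)\cdots\sigma^d(f)$ divides $w$, it follows that $wb_j\in K[x]$ for
$j\ge1$.

Consequently $wb_0R\in A$, that is, $wb_0f$ and $wb_0\delta(f)$ are polynomials.
The roots of $f$ are simple and lie in distinct orbits, on which $\eta$ does not
vanish. So $f$ and $\delta(f)$ are coprime, and $wb_0\in K[x]$ as well.
\end{proof}

\section{A Newton polygon criterion}\label{sec.newton}

For $g\in F^\times$, let $\deg g$ be the degree of the numerator minus that of
the denominator. Let $s$ be as in \eqref{eq.s}. For $0\ne X=\sum_jg_jy^j\in B$,
let $j_-(X)$ and $j_+(X)$ be the least and the greatest $j$ at which
$\deg g_j+js$ is maximal. They are the ends of one face of the Newton polygon of
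$X$ at infinity.

\begin{lemma}\label{lem.add}
We have $j_\pm(XY)=j_\pm(X)+j_\pm(Y)$.
\end{lemma}

\begin{proof}
Expand the coefficients at infinity and give $x^iy^j$ the weight $i+js$. In the
rule $yg=\sigma(g)y+\delta(g)$ we have
$\deg\delta(g)\le\deg g+\deg h-1<\deg g+s$, and $\sigma(g)-q^{\deg g}g$ has
smaller degree than $g$. So the parts of highest weight multiply as in the
domain $\Kb\la x^{\pm1},y\ra/(yx-qxy)$. There the lowest and the highest
exponent of $y$ are additive.
\end{proof}

\begin{lemma}\label{lem.T}
We have $P=TG$, where $T\in B$ has order $d+1$ and is not a product of two
operators of positive order.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.ann}, $E=E_1G$ with $E_1$ of order one. So $T=Y+x^ew$ with
$Y=Z^dwE_1$.

Call $X$ {\em dominant} if $j_-(X)=\ord X$. By Lemma~\ref{lem.add}, a product is
dominant if and only if its factors are. Since $s>\deg h$, the operator $Z$ and
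the first-order factors of $E$ displayed in Section~\ref{sec.algebras} are
dominant. Hence so are $E$, $E_1$ and $Y$. By \eqref{eq.lc} we have
$\deg\lc Y=\deg w+\kappa$, and therefore
\[
\deg\lc Y+(d+1)s=\deg(x^ew).
\]
This shows that $j_-(T)=0$ and $j_+(T)=d+1$.

If $T=T_1T_2$, Lemma~\ref{lem.add} gives $j_-(T_1)=0$ and $j_+(T_1)=\ord T_1$.
Thus $s\cdot\ord T_1$ is an integer. The denominator of $s$ is exactly $d+1$, so
$\ord T_1$ is $0$ or $d+1$.
\end{proof}

\begin{corollary}\label{cor.two}
If $P=QR$ in $B$, then $\ord R=\dim(V\cap\ker R)$ or $\ord Q=\dim R(V)$.
\end{corollary}

\begin{proof}
Let $X=X_{R(V)}$. Since $Q$ annihilates $R(V)$ and $XR$ annihilates $V$, we can
write $Q=T_1X$ and $XR=T_2G$. Then $T=T_1T_2$, where
\[
\ord T_1=\ord Q-\dim R(V),\qquad \ord T_2=\ord R-\dim(V\cap\ker R).
\]
One of these orders is zero by Lemma~\ref{lem.T}.
\end{proof}

\section{No factors of order zero and no solvable left factors}\label{sec.local}

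For $u\in F$, let $P^*(u)\in F$ be the remainder of $uP$ on left division by
$\Delta$, so that $uP-P^*(u)\in\Delta B$. If $q=1$, then $P^*$ is the formal
adjoint of $P$. If $q\ne1$ and $P=\sum_j\pi_j\sigma^j$, then
$P^*(u)=\sum_j\sigma^{-j}(\pi_ju)$.

\subsection{Poles do not cancel}

\begin{lemma}\label{lem.poles}
Let $a=a_i$ and $u\in F\setminus\calO_a$. Then neither $P(u)$ nor $P^*(u)$ lies
in $\calO_a$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $q=1$. Let $u$ have a pole of order $k\ge1$ at $a$. Recall that
$h(a)\ne0$ and that $w$ has a zero of order exactly $d$ at $a$. The functions
$E(u)$, $wE(u)$ and $(Z^dwE)(u)$ have poles of orders $k+d+1$, $k+1$ and
$k+d+1$. Likewise, applying $(Z^*)^d$, $w$ and $E^*$ to $u$ in turn gives poles
of orders $k+d$, $k$ and $k+d+1$. The operator $x^ewG$ and its adjoint produce
poles of order at most $k$. So $P(u)$ and $P^*(u)$ have a pole at $a$.

{\bf Case 2:} $q\ne1$. Write $P=\sum_{j=0}^{2d+1}\pi_j\sigma^j$ with
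$\pi_j\in K[x^{\pm1}]$. We refer to the point $q^ka$ as {\em position} $k$. We
claim that on the orbit of $a$,
\begin{equation}\label{eq.pos}
\begin{aligned}
&\pi_0 &&\text{vanishes only at the positions } -d,\dots,-1,\\
&\pi_{2d+1} &&\text{vanishes only at the positions } -2d,\dots,-d-1.
\end{aligned}
\end{equation}
The second claim holds because $\pi_{2d+1}$ is $\sigma^d(w)$ times a monomial.
For the first, note that $Z^dwE=\sigma^dwE$ does not contribute to $\pi_0$. The
passage from the powers of $y$ to those of $\sigma$ is triangular with monomials
on the diagonal. So $\pi_0$ is a monomial times
\[
w\cdot\det\big(f_l(q^kx)\big)_{1\le k,l\le d},
\]
where $f_1,\dots,f_d$ is our basis of $V$. If this determinant vanished at a
point $c$ of the orbit, then $V$ would contain $f=\prod_{k=1}^d(x-q^kc)$. Choose
$v\notin S_i$. Then $\nu_v(c)<0$ by \eqref{eq.val}, so $\nu_v(f(q)/f(1))=0$.
This contradicts $f(q)/f(1)=\tau$ and proves \eqref{eq.pos}.

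Let $k_-\le k_+$ be the extreme positions of the poles of $u$ on the orbit.
Suppose that $P(u)=\sum_j\pi_j\sigma^j(u)$ lies in $\calO_a$. Only the term
$j=0$ can have a pole at position $k_+$, and only the term $j=2d+1$ can have one
at position $k_--2d-1$. So $\pi_0$ and $\pi_{2d+1}$ vanish at these respective
positions. By \eqref{eq.pos}, $k_+\le-1$ and $k_-\ge1$, which is absurd.

Suppose that $P^*(u)=\sum_j\sigma^{-j}(\pi_ju)$ lies in $\calO_a$. Only the term
$j=0$ can have a pole at position $k_-$, and only the term $j=2d+1$ can have one
at position $k_++2d+1$. So $\pi_0$ vanishes at position $k_-$ and $\pi_{2d+1}$
vanishes at position $k_+$. This gives $k_-\ge-d$ and $k_+\le-d-1$, which is
again absurd.
\end{proof}

\subsection{Factors of order zero}

\begin{proposition}\label{prop.zero}
No nonconstant polynomial in $x$ is a left or a right factor of $P$ in $\Ab$.
\end{proposition}

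\begin{proof}
Otherwise $P=(x-c)R$ or $P=Q\cdot(x-c)$ with $c\in\Kb$ and $Q,R\in\Ab$. By
\eqref{eq.lc} and \eqref{eq.lcP}, either $c$ lies in the orbit of some $a_i$, or
$c=0$ and the type is (III).

In the former case put $u=1/(x-c)$. If $P=(x-c)R$, then
$uP\in\calO_{a_i}[\Delta]$ and hence $P^*(u)\in\calO_{a_i}$. If $P=Q\cdot(x-c)$,
then $P(u)=Q(1)$ is a polynomial. Both contradict Lemma~\ref{lem.poles}.

In the latter case $w(0)\ne0$, the operator $Z=\sigma$ preserves the order of
vanishing at $0$, and $y(x^k)$ is a nonzero multiple of $x^{k-1}$ for $k\ne0$.
Recall that $E=y^{d+1}$ and that $G\in A$ has order $d$. It follows that
$P(x^{d+1})$ does not vanish at $0$, so $P\notin x\Ab$. It also follows that
$P(1/x)$ has a pole of order $d+2$, so $P\notin\Ab x$.
\end{proof}

\subsection{Left factors with a full set of solutions}

\begin{lemma}\label{lem.left}
If $uP=\Delta P'$ with $u\in F$ and $P'\in B$, then $P'$ annihilates $V$.
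\end{lemma}

\begin{proof}
For $f\in V$ the function $\varphi(f)=P'(f)$ is annihilated by $\Delta$, so it is
a constant. We will show that for each $a=a_i$, the linear form $\varphi$ on $V$
is a multiple of evaluation at $a$.

Write $\calO=\calO_a$. Since $P^*(u)=0$, Lemma~\ref{lem.poles} gives $u\in\calO$.
Divide: $uZ^d=\Delta Y+g$ with $Y\in\calO[\Delta]$ and $g\in\calO$. The operator
$X=P'-YwE$ agrees with $P'$ on $V$, and
\[
\Delta X=w\,(gE+ux^eG)\in w\,\calO[\Delta].
\]
Hence $X=\sum_{j=0}^d\xi_j\Delta^j$ with $\xi_j\in F$. Setting $\xi_{d+1}=0$ and
comparing the coefficients of $\Delta^{j+1}$, we get
\begin{equation}\label{eq.xi}
\sigma(\xi_j)+\Delta(\xi_{j+1})\in w\calO\qquad(0\le j\le d).
\end{equation}
Let $\rho_j=\prod_{k=0}^{j-1}(q^kx-a)$. Then
$w\calO=\sigma(\rho_d)\calO\subset\sigma(\rho_j)\calO$ for $j\le d$. We also have
\[
\Delta(\rho_{j+1}\calO)\subset\sigma(\rho_j)\calO.
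\]
For $q=1$ this is the Leibniz rule, and for $q\ne1$ it holds because
$\sigma(\rho_j)$ divides both $\rho_{j+1}$ and $\sigma(\rho_{j+1})$. Descending
induction in \eqref{eq.xi} now gives $\xi_j\in\rho_j\calO$ for all $j$. So
$\xi_0$ is regular at $a$, and $\xi_1,\dots,\xi_d$ vanish there. Evaluating the
constant $X(f)$ at $a$ gives $\varphi(f)=\xi_0(a)f(a)$.

Thus there are constants $c_1,c_2$ with $\varphi(f)=c_1f(a_1)=c_2f(a_2)$ for all
$f\in V$. The polynomial $(x-1)(x-q)(x-a_1)$ lies in $V$ and vanishes at $a_1$
but not at $a_2$. Therefore $c_2=0$ and $\varphi=0$.
\end{proof}

\begin{proposition}\label{prop.left}
If $P=QR$ in $B$ and $\ord Q\geq1$, then $\ord Q\ne\dim R(V)$.
\end{proposition}

\begin{proof}
Assume that equality holds. Write $R(V)=U\oplus\Kb\,R(f)$ with $f\in V$, and let
$z=(X_UR)(f)\ne0$. The operators $Q$ and $\Delta z^{-1}X_U$ both annihilate
$R(V)$, and both have order $\dim R(V)$. By Lemma~\ref{lem.ann},
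$uQ=\Delta z^{-1}X_U$ for some $u\in F^\times$. Then $uP=\Delta P'$ with
$P'=z^{-1}X_UR$. But $P'(f)=1$, contrary to Lemma~\ref{lem.left}.
\end{proof}

\section{A factor gives a cover}\label{sec.right}

\begin{lemma}\label{lem.one}
Let $P=QR$ with $Q,R\in\Ab\setminus\Kb$. Then $\ord R=1$, and $R(f)=0$ for some
$f\in V$ with $f(1)\ne0$.
\end{lemma}

\begin{proof}
Both factors have positive order by Proposition~\ref{prop.zero}. By
Corollary~\ref{cor.two} and Proposition~\ref{prop.left}, the space
$U=V\cap\ker R$ has dimension $k=\ord R$.

By \eqref{eq.lc} and \eqref{eq.lcP}, $\lc R$ is a unit of $\calO_1$. So every
$\Delta^j$ is congruent, modulo $\calO_1[\Delta]R$, to an $\calO_1$-linear
combination of $1,\Delta,\dots,\Delta^{k-1}$. Consider the map
\[
U\longrightarrow\Kb^{\,k},\qquad
f\longmapsto\big(f(1),\Delta(f)(1),\dots,\Delta^{k-1}(f)(1)\big).
\]
A polynomial $f$ in its kernel satisfies $\Delta^j(f)(1)=0$ for all $j$. Then
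$f$ vanishes to infinite order at $1$ if $q=1$, and at $1,q,q^2,\dots$ if
$q\ne1$. So the map is injective, and hence bijective. If $k\ge2$, this
contradicts the relation between the first two coordinates imposed by
\eqref{eq.V}. Thus $k=1$, and a nonzero $f\in U$ has $f(1)\ne0$.
\end{proof}

\begin{proposition}\label{prop.no}
If $P$ is reducible in $\Ab$, then there is an exact cover.
\end{proposition}

\begin{proof}
Take $R=\alpha y+\beta$ and $f$ as in Lemma~\ref{lem.one}, with
$\alpha,\beta\in\Kb[x]$. By \eqref{eq.lc}, $\sigma^{2d}(\alpha)$ divides $\lc P$.
Let $\mult(c)$ be the multiplicity of $c$ as a root of $f$. We will find
integers $\varepsilon_i\ge0$ such that
\begin{equation}\label{eq.cover}
\sum_{i\,:\,v\in S_i}\varepsilon_i=1\qquad(v=1,\dots,d).
\end{equation}
Then $\{i\mid\varepsilon_i>0\}$ is an exact cover.

{\bf Case 1:} $q=1$. Since $f'/f=-\beta/(\alpha h)$, every root of $f$ is one of
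the $a_i$ or a root of $h$. Put $\varepsilon_i=\mult(a_i)$. The condition
$f\in V$ reads
\[
\sum_{v=1}^d\frac1{p_v}=\frac{f'(1)}{f(1)}
=\sum_{i=1}^m\varepsilon_i\sum_{v\in S_i}\frac1{p_v}+\sum_{h(z)=0}\frac{\mult(z)}{1-z}.
\]
The last sum is $\nu_v$-integral by \eqref{eq.primes}. So the left side of
\eqref{eq.cover} is congruent to $1$ modulo $p_v$. It lies between $0$ and
$d<p_v$, and hence equals $1$.

{\bf Case 2:} $q\ne1$. By \eqref{eq.lcP}, the nonzero roots of $\alpha$ are
among the points $q^ka_i$ with $0\le k<d$. The equation $R(f)=0$ reads
$\alpha\eta\,\sigma(f)=(\alpha\eta-\beta)f$. Therefore
\begin{equation}\label{eq.mult}
\mult(qc)\ge\mult(c)\qquad\text{if $c\ne0$ and $\alpha(c)\ne0$}.
\end{equation}
In particular, $\varepsilon_i=\mult(a_i)-\mult(q^{-1}a_i)$ is nonnegative.

Let $r\ne0$ be a root of $f$. The $d+1$ points $r,qr,\dots,q^dr$ are not all
roots of $f$. So \eqref{eq.mult} shows that $\alpha(q^jr)=0$ for some
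$0\le j<d$, and thus $r=q^ka_i$ with $|k|<d$. Now apply $\nu_v$ to the identity
\[
\tau=\frac{f(q)}{f(1)}=\prod_{f(r)=0}\Big(\frac{q-r}{1-r}\Big)^{\mult(r)}.
\]
The root $0$ contributes nothing. Neither does a root $q^ka_i$ with
$v\notin S_i$, since it has negative valuation. If $v\in S_i$ and $|k|<d$, then
\eqref{eq.primes} and \eqref{eq.val} give
\[
\nu_v(q-q^ka_i)=\begin{cases}1&\text{if }k=0,\\0&\text{otherwise,}\end{cases}
\qquad
\nu_v(1-q^ka_i)=\begin{cases}1&\text{if }k=-1,\\0&\text{otherwise.}\end{cases}
\]
Since $\nu_v(\tau)=1$, we obtain \eqref{eq.cover}.
\end{proof}

\section{The height of a factor}\label{sec.height}

In this section $A$ is an arbitrary $G$-algebra over $K$. Implied constants
depend only on $A$.

\begin{lemma}\label{lem.mult}
Expand a word of degree at most $D$ in $x_1,\dots,x_n$ in the standard
monomials. Each coefficient is a sum of $2^{O(D^3)}$ products of at most $D^3$
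coefficients of the relations \eqref{eq.G}. The expansion can be computed in
time polynomial in $D$. Moreover,
\[
x^\alpha x^\beta=c_{\alpha\beta}\,x^{\alpha+\beta}+(\text{terms of smaller degree}),
\]
where $c_{\alpha\beta}$ is a product of at most $D^2$ of the $c_{ij}$ if
$\deg x^{\alpha+\beta}\le D$.
\end{lemma}

\begin{proof}
Applying a relation to a word produces one word of the same degree with one
inversion fewer, and boundedly many words of smaller degree. A word has fewer
than $D^2$ inversions, so the rewriting tree has depth at most $D^3$. This gives
the first and the last statement. In particular, all the coefficients have
polynomial size and a common denominator of polynomial size.

For the algorithm, we tabulate the polynomially many products $x_jx^\alpha$ of
degree at most $D$ in order of increasing degree. Write
$x^\alpha=x_ix^{\alpha'}$ with $i$ least. If $j\le i$ there is nothing to do.
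Otherwise
\[
x_jx^\alpha=c_{ij}\,x_i(x_jx^{\alpha'})+d_{ij}x^{\alpha'}.
\]
The top term of $x_jx^{\alpha'}$ stays standard when multiplied on the left by
$x_i$. All other products needed on the right have smaller degree than
$x_jx^\alpha$ and are already in the table. An arbitrary word is then expanded
one letter at a time.
\end{proof}

For a place $\wp$ of $K$, let $|\cdot|_\wp$ be the absolute value that extends
the usual or a $p$-adic one of $\BQ$. For $0\neq Q=\sum_\alpha Q_\alpha x^\alpha$, put
\[
\|Q\|_\wp=\max_\alpha|Q_\alpha|_\wp,\qquad
\hgt(Q)=\sum_\wp\frac{[K_\wp:\BQ_\wp]}{[K:\BQ]}\log\|Q\|_\wp .
\]
The height $\hgt(Q)$ is nonnegative and does not change when $Q$ is multiplied
by a scalar. The next result plays the role of Gelfond's inequality.

\begin{theorem}\label{thm.height}
If $Q,R\in A$ are nonconstant and $D=\deg(QR)$, then
\[
\hgt(Q)+\hgt(R)\le\hgt(QR)+D^{O(1)}.
\]
\end{theorem}

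\begin{proof}
Put $\Lambda=(D+1)^{n+1}$ and
\[
\lambda(\alpha)=(D+1)^n\deg x^\alpha+\sum_{i=1}^n\alpha_i(D+1)^{i-1}.
\]
The function $\lambda$ is additive. On monomials of degree at most $D$ it is
injective, increases with the degree, and takes integer values in $[0,\Lambda)$.
By Lemma~\ref{lem.mult}, the product $Q_{\alpha'}R_{\beta'}$ contributes to the
coefficient of $x^{\alpha+\beta}$ in $QR$ only if
\begin{equation}\label{eq.contr}
\lambda(\alpha')+\lambda(\beta')\ge\lambda(\alpha)+\lambda(\beta).
\end{equation}

Fix a place $\wp$ and drop it from the notation. Suppose first that $\wp$ is
finite, that the coefficients of \eqref{eq.G} are integral at $\wp$, and that
the $c_{ij}$ are units. Among the exponents with $|Q_\alpha|=\|Q\|$ and
$|R_\beta|=\|R\|$, choose those with the largest $\lambda$. Every other pair
that satisfies \eqref{eq.contr} has
$|Q_{\alpha'}R_{\beta'}|<|Q_\alpha R_\beta|$. Hence $\|Q\|\|R\|\le\|QR\|$.

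There remains a finite set of places that depends only on $A$. At such a place,
Lemma~\ref{lem.mult} provides $\Gamma\ge1$ with $\log\Gamma=O(D^3)$ that bounds
$|c_{\alpha\beta}|^{-1}$ and the absolute values of the coefficients of
$x^\alpha x^\beta$, whenever this product has degree at most $D$. Put
$\Theta=2\Lambda^2\Gamma^2$. For $\theta=\Theta^{3j}$ with $0\le j\le\Lambda^2$,
consider the nonzero numbers
\[
|Q_\alpha|\,\theta^{\lambda(\alpha)}\qquad\text{and}\qquad
|R_\beta|\,\theta^{\lambda(\beta)}.
\]
The ratio of two given members of the same family lies in
$[\Theta^{-1},\Theta]$ for at most one $j$, and there are fewer than $\Lambda^2$
such pairs. So for some $j$, each family has a member that exceeds all its other
members by a factor of at least $\Theta$. Fix this $j$, and let $\alpha$ and
$\beta$ be the exponents of the two largest members.

Since $\theta\geq1$, every pair $(\alpha',\beta')\ne(\alpha,\beta)$ that
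satisfies \eqref{eq.contr} has
$|Q_{\alpha'}R_{\beta'}|\le\Theta^{-1}|Q_\alpha R_\beta|$. The coefficient of
$x^{\alpha+\beta}$ therefore gives
\[
\|QR\|\ge\Big(\frac1\Gamma-\frac{\Lambda^2\Gamma}{\Theta}\Big)|Q_\alpha R_\beta|
=\frac{|Q_\alpha R_\beta|}{2\Gamma}
\ge\frac{\|Q\|\,\|R\|}{2\Gamma\,\theta^{2\Lambda}}.
\]
As $\log(2\Gamma\theta^{2\Lambda})=D^{O(1)}$, the theorem follows by summing
over all places.
\end{proof}

\begin{corollary}\label{cor.NP}
For every $G$-algebra $A$ over $K$, the problem $\Red(A)$ is in NP. If
$\mathrm P=\mathrm{NP}$, then factorizations into irreducible elements of $A$
can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $P=QR$ with $Q,R$ nonconstant. Order the monomials by $\lambda$, and rescale
the factors so that the leading coefficient of $Q$ is $1$. The leading
coefficient of $R$ is then that of $P$ divided by some $c_{\alpha\beta}$. By
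Theorem~\ref{thm.height}, all coefficients of $Q$ and $R$ have logarithmic Weil
height polynomial in the size of $P$. In a fixed number field this means
polynomial bit size. So $(Q,R)$ is a short certificate, and it is checked in
polynomial time by Lemma~\ref{lem.mult}.

If $\mathrm P=\mathrm{NP}$, such a certificate can also be found in polynomial
time. We split factors as long as possible, normalizing their leading
coefficients to $1$, and restore the scalar at the end. There are fewer than
$\deg P$ splittings. Each element $X$ that we meet satisfies $P=P_1XP_2$ for
some $P_1,P_2\in A$, so at most two applications of Theorem~\ref{thm.height}
bound its size by a fixed polynomial in that of $P$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

The operator $P$ of Definition~\ref{def.P} is computed in polynomial time from
$S_1,\dots,S_m$. If there is an exact cover, then $P$ is reducible in $A$ by
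Proposition~\ref{prop.yes}. If there is none, then $P$ is irreducible even in
$\Ab$ by Proposition~\ref{prop.no}. This proves (b) and the NP-hardness in (a).
Membership in NP is Corollary~\ref{cor.NP}.

A polynomial-time factorization algorithm decides $\Red(A)$, so its existence
implies $\mathrm P=\mathrm{NP}$. The converse is again Corollary~\ref{cor.NP},
and this proves (c). \qed

\section{Extension to more variables}\label{sec.more}

\subsection{Proof of Corollary \ref{cor.more}}

All the algebras in question are $G$-algebras, so Corollary~\ref{cor.NP} applies
and only hardness has to be shown. Suppose that $A$ has a filtration indexed by
the nonnegative integers, with degree zero part $A_0$, whose associated graded
ring is a domain. Then the filtration degree is additive, and every factor of a
nonzero element of $A_0$ lies in $A_0$. Thus hardness passes from $A_0$ to $A$.
All the arguments below work over $K$ and over $\Kb$ alike.

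For (a), filter $A_0\otimes A'$ by the degree in $A'$. The graded ring is the
tensor product of $A_0$ with a quantum affine space. This is a $G$-algebra, and
so a domain. For (b), let $A_0$ be the quantum plane generated by $x_i$ and
$x_j$, and use the degree in the other variables.

For (c), let $\fh$ be a subalgebra of $\fg$. Give degree $0$ to $\fh$ and degree
$1$ to a vector space complement. By the Poincar\'e--Birkhoff--Witt theorem, the
degree zero part of $U(\fg)$ is $U(\fh)$, and the graded ring is the domain
$U(\fh\ltimes\fg/\fh)$, where $\fg/\fh$ is an abelian ideal. A change of basis
of $\fg$ takes polynomial time by Lemma~\ref{lem.mult}. So it suffices to find
one $\fh$ for which hardness holds.

If $[\theta,\xi]=c\,\xi$ with $\xi\ne0$ and $c\in K^\times$, take the span of
$x=\xi$ and $y=\theta/c$. Then $U(\fh)$ is of type (I) with $h=x$.

If $\fg$ is nilpotent, take $x$ in the second term of the upper central series
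but not in the center, and $y$ with $z=[y,x]\ne0$. Then $z$ is central, and
$x,y,z$ span a Heisenberg algebra $\fh$. Grade $U(\fh)$ by $\deg x=0$ and
$\deg y=\deg z=1$. Setting $z=1$ identifies the component of degree $k$ with the
operators of order at most $k$ in the Weyl algebra. For an operator $P$ of order
$k$, let $\widetilde P$ be its preimage of degree $k$. If $P=QR$, then
$\widetilde P=\widetilde Q\widetilde R$. Conversely, in a factorization of
$\widetilde P$ both factors are homogeneous, because $U(\fh)$ is a graded domain.
Their degrees add up to $k$, and so do the orders of their images $Q$ and $R$.
Hence the factors are $\widetilde Q$ and $\widetilde R$. Thus $\widetilde P$ is
reducible if and only if $P$ is, and Theorem~\ref{thm.main} applies. \qed

\subsection{Remaining cases}

Our reduction needs a solution space of unbounded dimension over the constants.
It therefore does not apply when $q\ne1$ is a root of unity, or over a fixed
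finite field, and we leave the complexity of these cases open. For
quantum-plane polynomials with rational function coefficients at roots of unity,
see \cite{Gie26}. Anisotropic Lie algebras, such as $\mathfrak{so}_3$ over $\BQ$,
are covered only after a field extension. Finally, our results concern the worst
case, and they do not establish the average-case hardness that a protocol such
as that of \cite{BH} requires.

\end{document}
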